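\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\widetilde{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Id}{\mathrm{Id}}
\allowdisplaybreaks

\begin{document}

\title[Atomic decomposition of product Hardy spaces]{Atomic decomposition of product Hardy spaces via truncated wavelets on spaces of homogeneous type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B35; Secondary 42B30, 42C40, 43A85}
\keywords{Product Hardy spaces, spaces of homogeneous type, wavelets, $(p,q)$-atoms, Journ\'e's lemma.}

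\begin{abstract}
We give a short proof of the atomic decomposition, due to Han, Li, Pereyra and Ward, of the Hardy spaces $H^p(X_1\times X_2)$ on a product of spaces of homogeneous type. Truncating the Auscher--Hyt\"onen wavelets perturbs the identity on $L^q(X_i)$ by a rapidly decreasing amount, and Fubini's theorem carries this one-parameter fact to the product. The resulting atoms need no enlargement parameters. For $q\ge2$ we prove the theorem exactly as it was stated. For $1<q<2$ we prove the decomposition as stated, show by an example that the stated converse is false, and prove the converse under a corrected size condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Han, Li and Ward~\cite{HLW} used the wavelets of Auscher and Hyt\"onen~\cite{AH} to define Hardy spaces $H^p(\X)$ on a product $\X=X_1\times X_2$ of spaces of homogeneous type. Han, Li, Pereyra and Ward~\cite{HLPW} then characterized these spaces by atoms. Our purpose is to give a short proof of that characterization.

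A \emph{space of homogeneous type} $(X,d,\mu)$ consists of a quasi-metric $d$ and a Borel-regular measure $\mu$ for which the balls $B(x,r)=\{y:d(x,y)<r\}$ have positive finite measure $V(x,r)$, and
\[
 d(x,y)\le A_0[d(x,z)+d(z,y)],\qquad V(x,\lambda r)\le C_\mu\lambda^\omega V(x,r)\quad(\lambda\ge1).
\]
As in~\cite{HLPW}, we assume $\mu(X)=\infty$. On the factor $X_i$ we write $A_i$, $C_{\mu_i}$, $\omega_i$ for these \emph{geometric constants}, and $\eta_i$ for the H\"older exponent of the wavelets. Put
\[
 p_0:=\max_{i=1,2}\frac{\omega_i}{\omega_i+\eta_i}.
\]

\begin{main}
Let $p_0<p\le1<q<\infty$ and $f\in L^q(\X)$. Then $f\in H^p(\X)$ if and only if
\begin{equation}\label{dec}
 f=\sum_j\lambda_ja_j\quad\text{in }L^q(\X),
\end{equation}
with $(p,q)$-atoms $a_j$ and $\sum_j|\lambda_j|^p<\infty$. Every such series also converges in $H^p(\X)$, and
\[
 \|f\|_{H^p(\X)}\sim\inf\Big(\sum_j|\lambda_j|^p\Big)^{1/p},
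\]
the infimum running over all representations~\eqref{dec}.
\end{main}

The atoms are described in Definition~\ref{def:atom}. For $q\ge2$ they are those of~\cite{HLPW}, and the theorem above is the Main Theorem of that paper. For $1<q<2$ they form a subclass of the atoms of~\cite{HLPW}. In that range we therefore obtain the decomposition claimed there, but we prove the converse only for the subclass. Some restriction is unavoidable: \emph{for $1<q<2$ the atoms of~\cite{HLPW} are not uniformly bounded in $H^p$}, even on $\mathbb R^2\times\mathbb R$. See Proposition~\ref{prop:small-q}. All references to~\cite{HLPW} are to its arXiv version.

Since atoms make no reference to wavelets, we recover the following consequence.

\begin{coro}
Let $S$ and $S'$ be the square functions of two systems of product Auscher--Hyt\"onen wavelets. If $p\le1<q<\infty$ and $p>p_0$ for both systems, then $\|S(f)\|_p\sim\|S'(f)\|_p$ for all $f\in L^q(\X)$.
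\end{coro}

Section~\ref{sec:context} compares our argument with earlier ones, and Section~\ref{sec:prelim} collects facts about cubes and wavelets. In Section~\ref{sec:key} we recall the definition of $H^p(\X)$ and prove the key truncation lemma. Section~\ref{sec:atomic} contains the covering lemma, the definition of atoms, the proof of the Main Theorem, and the counterexample.

The constants in $\lesssim$ and $\sim$ may depend on the geometric constants and on fixed exponents such as $p$ and $q$. Following~\cite{HLPW}, we count the constants in the construction of the wavelets as geometric. For a ball $B$, the concentric ball with $t$ times the radius is denoted by $tB$.

\section{Context and significance}\label{sec:context}

Product atoms go back to Chang and R.~Fefferman~\cite{CF}, who built them by sorting dyadic rectangles according to the level sets of a square function. R.~Fefferman~\cite{F} showed how to estimate an operator on such an atom by combining a decay estimate for each rectangle with the covering lemma of Journ\'e~\cite{J}. We keep both parts of this classical scheme. Euclidean product $(p,q)$-atoms for all $q>1$ were studied by Han, Lu and Zhao~\cite{HLZ}. Han, Li and Lin~\cite{HLLin} treated spaces with a regular quasi-metric and a reverse doubling measure.

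On a general space of homogeneous type the obstacle is that the wavelets do not have bounded support. In~\cite{HLPW} each wavelet is expanded into boundedly supported blocks, following Nagel and Stein~\cite{NS}. A product Littlewood--Paley inequality for the blocks is obtained by reworking the product Plancherel--P\'olya inequalities, and the sizes of the blocks enter the atoms as two enlargement parameters. The converse expands the wavelets a second time. The proof also uses the Fefferman--Stein inequality, the $L\log L$ bound for the strong maximal function, a vector-valued square function estimate, and the covering lemma of~\cite{HLLin}. More recently, He, Yang and Zheng~\cite{HYZ} obtained atoms without enlargement parameters. To do so they first establish a new discrete Calder\'on-type reproducing formula with bounded support, valid in the product Hardy space.

Three observations let us do without these tools.
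\begin{enumerate}
\item Truncation of the wavelets is a linear operator on $L^q(X_i)$. One-parameter Calder\'on--Zygmund theory shows that it is close to the identity, and operator bounds pass to the product by Fubini's theorem.
\item The open set of an atom may be chosen \emph{after} truncating. Its measure grows like a fixed power of the truncation radius, while the error decays faster than every power. So no enlargement parameters are needed, and no operator has to be inverted.
\item The kernel estimate behind (1), combined with Minkowski's inequality, already gives the decay estimate for rectangles that the converse requires.
\end{enumerate}

Several individual steps are adaptations of known arguments. Lemma~\ref{lem:operator} is a version of Meyer's lemma on vaguelettes~\cite{MC}, followed by the usual argument for the unconditionality of wavelet bases. Cutting off a function and restoring its mean is the device of~\cite{NS} and~\cite[Lemma~4.8]{HLPW}. Our proof of the covering lemma rests on the counting argument of Journ\'e and Pipher~\cite{J,P}; see also~\cite{CLMP}.

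Apart from the constructions of cubes and wavelets, the proof of the Main Theorem quotes four results: the metrization theorem of Mac\'ias and Segovia, the maximal theorem, the Calder\'on--Zygmund theorem of Coifman and Weiss, and the wavelet characterization of $L^r$ for $1<r<\infty$. Each is stated below.

\section{Preliminaries}\label{sec:prelim}

\subsection{Systems of dyadic cubes}

A \emph{dyadic grid} on $X$, as constructed in~\cite[Theorem~2.2]{HK}, is a sequence of countable partitions of $X$ into measurable cubes. The partitions are indexed by the generation $k\in\mathbb Z$, and each refines the preceding one. A cube $Q$ of generation $k$ has a center $z_Q$ and side length $\ell(Q)=\delta^k$, where $\delta\le1/2$, and
\[
 B(z_Q,c_1\ell(Q))\subset Q\subset B(z_Q,C_1\ell(Q)).
\]
We put $\lambda Q:=B(z_Q,\lambda C_1\ell(Q))$. All grids belong to a \emph{regular family} in the sense of~\cite{HLPW}, meaning that $C_1$ and $C_1/c_1$ are bounded by geometric constants. Thus $\mu(\lambda Q)\lesssim\lambda^\omega\mu(Q)$ for $\lambda\ge1$.

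A cube always carries its generation with it, and $Q^{(k)}$ denotes its ancestor $k$ generations up. Maximality of cubes refers to the ordering by ancestry. For $k\ge0$ and $\lambda\ge1$, the quasi-triangle inequality gives
\begin{equation}\label{anc}
 Q^{(k)}\subset2A_0\delta^{-k}Q,\qquad \delta^{-k}\lambda Q\subset2A_0\lambda Q^{(k)}.
\end{equation}
Since $\mu(X)=\infty$, the second inclusion shows that $\mu(Q^{(k)})\to\infty$. Hence, in a family of cubes of bounded measure, every cube lies in a maximal one.

\subsection{Orthonormal basis and cut-off functions}

The wavelets are attached to a \emph{reference grid}, for which we may take $c_1=(3A_0^2)^{-1}$ and $C_1=6A_0^4$. We abbreviate the index $(k,\alpha)$ of~\cite{AH} to $I$. The wavelet $\psi_I$ has a center $y_I$, and $Q_I$ is the reference cube of generation $k$ containing $y_I$. (Using generation $k+1$ instead changes nothing below.) Put
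\[
 r_I:=\ell(Q_I),\qquad v_I:=\mu(Q_I)\sim V(y_I,r_I),\qquad w_I(x):=1+d(x,y_I)/r_I.
\]
The wavelets decay exponentially, but we need only the following weaker statement.

\begin{theorem}[{\cite[Theorem~7.1]{AH}}]\label{thm:AH}
The $\psi_I$ form a real orthonormal basis of $L^2(X)$, and each has integral zero. The centers $y_I$ with $r_I=r$ are $\delta r$-separated. For every $\gamma>0$, and all $x,y$ with $d(x,y)\le r_I$,
\[
 |\psi_I(x)|\lesssim_\gamma\frac{w_I(x)^{-\gamma}}{v_I^{1/2}},\qquad
 |\psi_I(x)-\psi_I(y)|\lesssim_\gamma\Big(\frac{d(x,y)}{r_I}\Big)^\eta\frac{w_I(x)^{-\gamma}}{v_I^{1/2}}.
\]
\end{theorem}

For $\gamma>\omega$, doubling gives
\begin{equation}\label{basic}
 \int_Xw_I^{-\gamma}\,d\mu\lesssim v_I,\qquad
 \sum_{I:\,r_I=r}w_I(x)^{-\gamma}\lesssim1,\qquad
 V(x,r_I)\lesssim w_I(x)^\omega v_I.
\end{equation}
The first two bounds follow by summing over dyadic annuli; for the second, note that a $\delta r$-separated set has $O(2^{m\omega})$ points in a ball of radius $2^mr$. The third follows from $B(x,r_I)\subset B(y_I,A_0w_I(x)r_I)$.

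By~\cite[Theorem~2]{MS} there are $\theta\in(0,1]$ and a metric $\rho$ with $\rho\sim d^\theta$. In particular each ball is a neighborhood of its center, and so each ball $B$ lies in the interior of $A_0B$. Composing $\rho(\cdot,z)/r^\theta$ with a piecewise linear function, we obtain for each ball $B=B(z,r)$ a \emph{cut-off function} $h\colon X\to[0,1]$ with
\begin{equation}\label{cut}
 h=1\text{ on }cB,\qquad h=0\text{ off }B,\qquad|h(x)-h(y)|\lesssim(d(x,y)/r)^\theta.
\end{equation}
Here $c>0$ depends only on $A_0$.

\subsection{Product setting}

On $\X$ we use the measure $\mu=\mu_1\times\mu_2$. Given a grid on each factor, a \emph{dyadic rectangle} is a product $R=Q_1\times Q_2$ of cubes, and $R^{(k)}:=Q_1^{(k)}\times Q_2^{(k)}$. Let $M_s$ and $M_d$ be the maximal operators over products of balls and over dyadic rectangles. Each is dominated by a composition of two one-parameter maximal operators, and so is bounded on $L^r(\X)$ for $1<r\le\infty$. In particular,
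\begin{equation}\label{prime}
 E':=\bigcup\{R:\mu(R\cap E)>\tfrac12\mu(R)\}\quad\text{satisfies}\quad\mu(E')\lesssim\mu(E).
\end{equation}

\begin{lemma}\label{lem:dilate}
For any family of dyadic rectangles $Q_1\times Q_2$, and $\lambda_1,\lambda_2\ge1$,
\[
 \mu\Big(\bigcup\lambda_1Q_1\times\lambda_2Q_2\Big)\lesssim\lambda_1^{\omega_1}\lambda_2^{\omega_2}\,\mu\Big(\bigcup Q_1\times Q_2\Big).
\]
\end{lemma}

\begin{proof}
Consider first a family of cubes in one space, with union of finite measure. Its maximal cubes are disjoint, so by~\eqref{anc},
\[
 \mu\Big(\bigcup\lambda Q\Big)\le\sum_{Q\text{ maximal}}\mu(2A_0\lambda Q)\lesssim\lambda^\omega\mu\Big(\bigcup Q\Big).
\]
Apply this for each fixed $x_2$ to pass from $\bigcup Q_1\times Q_2$ to $\bigcup\lambda_1Q_1\times Q_2$. Then apply it for each fixed $x_1$.
\end{proof}

\section{Product Hardy spaces and key auxiliary results}\label{sec:key}

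\subsection{Biparameter Hardy spaces via wavelets}

For a pair $P=(I,J)$ of wavelet indices on $X_1$ and $X_2$, let $\psi_P:=\psi_I\otimes\psi_J$ and $R_P:=Q_I\times Q_J$. The square function is
\[
 S(f):=\Big(\sum_P|\langle f,\psi_P\rangle|^2\frac{\chi_{R_P}}{\mu(R_P)}\Big)^{1/2},
\]
and $S_1,S_2$ denote its one-parameter analogues. In~\cite{HLW}, $H^p(\X)$ is defined as the space of distributions for which $\|f\|_{H^p}:=\|S(f)\|_p$ is finite. We deal only with $f\in L^q(\X)$, for which the pairings are ordinary integrals.

\begin{theorem}[{\cite[Corollary~10.4]{AH}, \cite[Theorem~4.8]{HLW}}]\label{thm:LP}
For $1<r<\infty$ the $\psi_P$ form an unconditional basis of $L^r(\X)$, and $\|S(f)\|_r\sim\|f\|_r$. The same holds on each factor.
\end{theorem}

Applying this to finite sums, we see that a wavelet series whose square function lies in $L^r$ converges unconditionally in $L^r$.

\subsection{Key truncation lemma}

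We begin on a single space $X$. Fix $N:=3\omega+3$ and put $e_I:=v_I^{-1/2}w_I^{-N}$. For $0<\e\le1$, we call $\{\varphi_I\}$ a family of \emph{$\e$-molecules with constant $K$} if $\int\varphi_I\,d\mu=0$, $|\varphi_I|\le Ke_I$, and
\begin{equation}\label{mol}
 |\varphi_I(x)-\varphi_I(y)|\le K\Big(\frac{d(x,y)}{r_I}\Big)^\e\big(e_I(x)+e_I(y)\big)\qquad(x,y\in X).
\end{equation}
When $d(x,y)>r_I$, condition~\eqref{mol} follows from the size bound. The wavelets are therefore $\eta$-molecules with constant $\lesssim1$.

\begin{lemma}\label{lem:kernel}
Let $\{\varphi_I\}$ be $\e$-molecules with constant $1$, and let $B=B(z,r)$. If $d(y,z)\le r$ and $x\notin2A_0B$, then
\begin{equation}\label{ker}
 \sum_Ie_I(x)|\varphi_I(y)-\varphi_I(z)|\lesssim\kappa_B(x):=\Big(\frac r{d(x,z)}\Big)^\e\frac1{V(z,d(x,z))}.
\end{equation}
Moreover, if $0<p\le1$ and $\alpha:=p\e-(1-p)\omega>0$, then
\begin{equation}\label{tail}
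 \int_{(tB)^c}\kappa_B^p\,d\mu\lesssim t^{-\alpha}\mu(B)^{1-p}\qquad(t\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Let $D=d(x,z)$ and $y'\in\{y,z\}$. Then $d(x,y')\ge D/(2A_0)$, so $1+D/r_I\lesssim w_I(x)w_I(y')$. By~\eqref{basic} and doubling,
\[
 v_I^{-1}\lesssim w_I(x)^\omega(1+D/r_I)^\omega\,V(x,D)^{-1}.
\]
With our choice of $N$, these two bounds give
\[
 e_I(x)e_I(y')\lesssim V(x,D)^{-1}(1+D/r_I)^{-2}w_I(x)^{-\omega-1}.
\]
Now use~\eqref{mol}, and sum within each generation by~\eqref{basic}. The left side of~\eqref{ker} is at most a constant times
\[
 \frac1{V(x,D)}\sum_{k\in\mathbb Z}\Big(\frac r{\delta^k}\Big)^\e\Big(1+\frac D{\delta^k}\Big)^{-2}\lesssim\frac{(r/D)^\e}{V(z,D)}.
\]
For~\eqref{tail}, the annulus $2^{m+1}tB\setminus2^mtB$ contributes at most a constant times $(2^mt)^{-p\e}\mu(2^mtB)^{1-p}\lesssim(2^mt)^{-\alpha}\mu(B)^{1-p}$. Sum over $m\ge0$.
\end{proof}

We use the Calder\'on--Zygmund theorem in the following form~\cite[Chapter~III, Theorem~2.4]{CW}. Suppose an operator with kernel $\mathcal K\in L^2(X\times X)$ has norm at most $1$ on $L^2(X)$, and satisfies H\"ormander's condition
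\[
 \int_{d(x,z)\ge2A_0d(y,z)}|\mathcal K(x,y)-\mathcal K(x,z)|\,d\mu(x)\le1\qquad(y,z\in X).
\]
Then its norm on $L^q(X)$ is $\lesssim1$ for $1<q\le2$.

\begin{lemma}\label{lem:operator}
If $\{\varphi_I\}$ are $\e$-molecules with constant $K$, then $\psi_I\mapsto\varphi_I$ extends to a linear operator of norm $\lesssim K$ on $L^q(X)$, for each $1<q<\infty$.
\end{lemma}

\begin{proof}
Assume $K=1$. Finite combinations of wavelets are dense in $L^q$. So it suffices to bound uniformly the operators with kernels $\sum_{I\in F}\varphi_I(x)\psi_I(y)$, for finite sets $F$. By Lemma~\ref{lem:kernel} with $p=1$, these kernels and their transposes satisfy H\"ormander's condition up to a constant factor. By the theorem just quoted and duality, only the case $q=2$ remains.

Put $\tilde e_I:=w_Ie_I$. If $r_J\le r_I$, the cancellation of $\varphi_J$ gives
\begin{align*}
 |\langle\varphi_I,\varphi_J\rangle|&\le\int|\varphi_I-\varphi_I(y_J)|\,e_J\,d\mu\\
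 &\le\Big(\frac{r_J}{r_I}\Big)^\e\int\big(e_I+e_I(y_J)\big)\tilde e_J\,d\mu
 \lesssim\Big(\frac{r_J}{r_I}\Big)^\e\int\tilde e_I\tilde e_J\,d\mu.
\end{align*}
The last step holds because $e_I\sim e_I(y_J)$ on $B(y_J,r_J)$, and this ball carries a fixed fraction of $\int\tilde e_J\,d\mu$.

Given finitely many scalars $c_I$, let $g_k:=\sum_{r_I=\delta^k}|c_I|\tilde e_I$. By Cauchy--Schwarz and~\eqref{basic}, we have $g_k^2\lesssim\sum_{r_I=\delta^k}|c_I|^2v_I^{-1}w_I^{1-N}$, and so $\|g_k\|_2^2\lesssim\sum_{r_I=\delta^k}|c_I|^2$. Therefore
\[
 \Big\|\sum_Ic_I\varphi_I\Big\|_2^2\lesssim\sum_{k,k'}\delta^{\e|k-k'|}\|g_k\|_2\|g_{k'}\|_2\lesssim\sum_I|c_I|^2.\qedhere
\]
\end{proof}

We return to $\X$. An integrable function on $\X$ is \emph{cancellative} if its integral in either variable vanishes for almost every value of the other.

\begin{lemma}[Truncation lemma]\label{lem:key}
There are linear operators $D_n$, $n\ge0$, with the following properties.
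\begin{enumerate}
\item[(i)] For all $1<q<\infty$ and $\gamma>0$, the norm of $D_n$ on $L^q(\X)$ is $\lesssim_\gamma2^{-\gamma n}$, and $\sum_nD_n=\Id$.
\item[(ii)] For $P=(I,J)$, the function $D_n\psi_P$ is cancellative and vanishes outside $B(y_I,\delta_1^{-n}r_I)\times B(y_J,\delta_2^{-n}r_J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first work on one factor. Let $t=\delta^{-n}\ge2^n$, and let $h_I$ be the cut-off function~\eqref{cut} of the ball $B(y_I,tr_I)$. Define
\[
 m_I:=\frac{\int h_I\psi_I\,d\mu}{\int h_I\,d\mu},\qquad T_n\psi_I:=h_I(\psi_I-m_I).
\]
Then $T_n\psi_I$ has integral zero and vanishes outside that ball. We claim that the errors
\[
 \varphi_I:=\psi_I-T_n\psi_I=(1-h_I)\psi_I+m_Ih_I
\]
are $\e$-molecules with constant $\lesssim_\gamma t^{-\gamma}$, where $\e=\min(\eta,\theta)$. They have integral zero, and we check the two estimates for each summand.

If $h_I(x)\ne1$, then $w_I(x)\ge ct$. Theorem~\ref{thm:AH}, with exponent $\gamma+2N$, then gives for $d(x,y)\le r_I$
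\[
 |\psi_I(x)|\lesssim t^{-\gamma-N}e_I(x),\qquad
 |\psi_I(x)-\psi_I(y)|\lesssim t^{-\gamma-N}\Big(\frac{d(x,y)}{r_I}\Big)^\e e_I(x).
\]
The first bound is the size estimate for $(1-h_I)\psi_I$. For~\eqref{mol} we may assume by symmetry that $h_I(x)\ne1$, since the difference vanishes if $h_I(x)=h_I(y)=1$. The difference equals
\[
 \big(h_I(y)-h_I(x)\big)\psi_I(x)+\big(1-h_I(y)\big)\big(\psi_I(x)-\psi_I(y)\big),
\]
and is controlled by~\eqref{cut} and the two bounds above.

Next, $\int h_I\psi_I\,d\mu=-\int(1-h_I)\psi_I\,d\mu$ and $\int h_I\,d\mu\gtrsim v_I$. Hence $|m_I|\lesssim t^{-\gamma-N}v_I^{-1/2}$, which is $\lesssim t^{-\gamma}e_I(x)$ wherever $h_I(x)\ne0$. Together with~\eqref{cut}, this gives both estimates for $m_Ih_I$ and proves the claim.

By Lemma~\ref{lem:operator}, $T_n$ extends to $L^q(X)$, with $\|\Id-T_n\|\lesssim_\gamma2^{-\gamma n}$. On $\X$, let $T_n^{(i)}$ act in the variable $x_i$; by Fubini's theorem it obeys the same bound. Put $\mathbf T_n:=T_n^{(1)}T_n^{(2)}$. Then
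\[
 \Id-\mathbf T_n=(\Id-T_n^{(1)})+T_n^{(1)}(\Id-T_n^{(2)})
\]
has norm $\lesssim_\gamma2^{-\gamma n}$ on $L^q(\X)$. Take $D_0:=\mathbf T_0$ and $D_n:=\mathbf T_n-\mathbf T_{n-1}$.
\end{proof}

\section{Atomic product Hardy spaces}\label{sec:atomic}

\subsection{Journ\'e-type covering lemma}

Fix a grid on each factor and a set $\Omega\subset\X$ of finite measure. Let $m_i(\Omega)$ consist of the dyadic rectangles $Q_1\times Q_2\subset\Omega$ that cease to lie in $\Omega$ when $Q_i$ is replaced by its parent. The \emph{maximal} rectangles are those in $m(\Omega):=m_1(\Omega)\cap m_2(\Omega)$. Two distinct maximal rectangles with the same $Q_1$, or the same $Q_2$, are disjoint.

Let $\Omega'':=(\Omega')'$, in the notation of~\eqref{prime}. For $R\in m(\Omega)$, let $\nu(R)$ be the largest $k\ge0$ for which $R^{(k)}\subset\Omega''$.

\begin{lemma}\label{lem:journe}
{\rm(a)} Let $k\ge1$, and let $\mathcal R$ be a family of dyadic rectangles $Q_1\times Q_2\subset E$ in which rectangles with the same $Q_2$ are disjoint. Suppose that, for each of them, $E$ contains at most half the measure of $Q_1\times Q_2^{(k)}$. Then $\sum_{R\in\mathcal R}\mu(R)\le2k\mu(E)$. The same holds with the variables interchanged.

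{\rm(b)} For every $\sigma>0$, we have $\sum_{R\in m(\Omega)}2^{-\sigma\nu(R)}\mu(R)\lesssim_\sigma\mu(\Omega)$.
\end{lemma}

\begin{proof}
(a) For a cube $Q$ in $X_2$, let $F(Q)$ be the union of all cubes $Q_1$ with $Q_1\times Q\subset E$. This set decreases when $Q$ is replaced by an ancestor. For $R=Q_1\times Q_2\in\mathcal R$, the hypothesis shows that
\[
 G_R:=\big(Q_1\setminus F(Q_2^{(k)})\big)\times Q_2
\]
has measure at least $\mu(R)/2$. If $(x_1,x_2)\in G_R$, then $x_2\in Q_2$ and $x_1\in F(Q_2)\setminus F(Q_2^{(k)})$. By monotonicity, at most $k$ cubes $Q_2$ have this property for a given point, and each of them accounts for at most one $R$. Thus $\sum_R\chi_{G_R}\le k\chi_E$, and we integrate.

(b) It suffices to show that the rectangles $R=Q_1\times Q_2\in m(\Omega)$ with $\nu(R)<k$ satisfy $\sum\mu(R)\lesssim k\mu(\Omega)$. By (a), those for which $\Omega$ contains at most half of $Q_1^{(k)}\times Q_2$ contribute at most $2k\mu(\Omega)$.

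For the others, $Q_1^{(k)}\times Q_2\subset\Omega'$. On the other hand, $\Omega'$ contains at most half of $R^{(k)}$, since $R^{(k)}\not\subset\Omega''$. For each $Q_2$, keep only the maximal cubes among the $Q_1^{(k)}$ that occur. By (a), the measures of the resulting rectangles $Q_1^{(k)}\times Q_2$ sum to at most $2k\mu(\Omega')\lesssim k\mu(\Omega)$. For each fixed $Q_2$ they cover the original rectangles, which are disjoint.
\end{proof}

\subsection{Product $(p,q)$-atoms}

Let $\Omega\subset\X$ be a nonempty open set of finite measure, and let $\ell=(\ell_1,\ell_2)$ be a pair of nonnegative integers, the \emph{enlargement parameters}. With the constants of~\cite{HLPW}, put
\begin{gather*}
 \widetilde\Omega:=\{M_s\chi_\Omega>\epsilon_0\},\qquad
 \epsilon_0^{-1}:=2\prod_{i=1,2}C_{\mu_i}(36A_i^9)^{\omega_i},\\
 \widetilde\Omega_\ell:=\bigcup_{Q_1\times Q_2\subset\widetilde\Omega}2^{\ell_1}Q_1\times2^{\ell_2}Q_2,\qquad
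 \m:=(1+\ell_1\omega_1+\ell_2\omega_2)2^{\ell_1\omega_1+\ell_2\omega_2}\mu(\widetilde\Omega).
\end{gather*}
Note that $\Omega\subset\widetilde\Omega$ and $\mu(\widetilde\Omega)\sim\mu(\Omega)$. For $R=Q_1\times Q_2$, let
\[
 R^*:=2A_1^22^{\ell_1}Q_1\times2A_2^22^{\ell_2}Q_2.
\]

\begin{definition}\label{def:atom}
Let $0<p\le1<q<\infty$ and $s:=\max(q,2)$. A function $a$ is a \emph{$(p,q)$-atom} if the following hold for some $\Omega$, some $\ell$, and some pair of grids taken from fixed regular families containing all reference grids.
\begin{enumerate}
\item[(A1)] $a$ vanishes outside $\widetilde\Omega_\ell$, and $\|a\|_q\le\m^{1/q-1/p}$.
\item[(A2)] $a=\sum_{R\in m(\Omega)}a_R$, where $a_R$ is cancellative and vanishes outside $R^*\subset\widetilde\Omega_\ell$.
\item[(A3)] $\displaystyle\Big(\sum_{R\in m(\Omega)}\mu(R^*)^{1-s/q}\|a_R\|_q^s\Big)^{1/s}\le\m^{1/s-1/p}$.
\end{enumerate}
\end{definition}

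For $q\ge2$ the factor $\mu(R^*)^{1-s/q}$ equals $1$, and this is~\cite[Definition~5.2]{HLPW}. We have normalized the constant $C_q$ appearing there to be $1$, which only rescales the atoms. The case $q<2$ is compared with~\cite{HLPW} in Section~\ref{sec:small-q}.

Of the series in (A2) we require only that it can be paired with each wavelet term by term, as happens when it converges in $L^q$ or in distributions. For the atoms we construct, it converges unconditionally in $L^q$.

\begin{remark}\label{rem:support}
For reference grids and $\ell=(0,0)$, every dyadic rectangle $R\subset\Omega$ satisfies $R^*\subset\widetilde\Omega\cap\widetilde\Omega_\ell$. Indeed, $\mu_i(2A_i^3Q_i)\le C_{\mu_i}(36A_i^9)^{\omega_i}\mu_i(Q_i)$, so $2A_1^3Q_1\times2A_2^3Q_2\subset\widetilde\Omega$. Each point of $R^*$ is interior to this product, and hence lies in a dyadic rectangle contained in $\widetilde\Omega$.
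\end{remark}

\subsection{Main theorem on atomic decomposition, and its corollary}

We prove the Main Theorem in the following more precise form.

\begin{theorem}\label{thm:main}
Let $p_0<p\le1<q<\infty$.
\begin{enumerate}
\item[(a)] Every $f\in H^p(\X)\cap L^q(\X)$ has a representation~\eqref{dec}, unconditionally convergent in $L^q(\X)$, with $\sum_j|\lambda_j|^p\lesssim\|f\|_{H^p}^p$. Its atoms use the reference grids and have $\ell=(0,0)$.
\item[(b)] Every $(p,q)$-atom satisfies $\|S(a)\|_p\lesssim1$, whatever its grids and enlargement parameters.
\end{enumerate}
\end{theorem}

\begin{proof}[Deduction of the Main Theorem and the Corollary]
If~\eqref{dec} holds, then wavelet coefficients can be computed term by term, so $S(f)\le\sum_j|\lambda_j|S(a_j)$. Since $p\le1$, part (b) gives $\|f\|_{H^p}^p\lesssim\sum_j|\lambda_j|^p$. The same bound for the tails of the series gives convergence in $H^p$. Part (a) supplies the rest of the Main Theorem. For the Corollary, decompose $f$ by (a) using one system of wavelets, and apply (b) using the other.
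\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(a)}]
Write $c_P:=\langle f,\psi_P\rangle$. For a set $\mathcal B$ of indices, write $f_{\mathcal B}:=\sum_{P\in\mathcal B}c_P\psi_P$.

\emph{Step 1: sorting the wavelets.} The sets $E_j:=\{S(f)>2^j\}$, $j\in\mathbb Z$, satisfy $\sum_j2^{jp}\mu(E_j)\lesssim\|f\|_{H^p}^p$. If $c_P\ne0$, then $R_P\subset E_j$ for all sufficiently negative $j$. So $P$ belongs to exactly one of the sets
\[
 \mathcal B_j:=\big\{P:\ c_P\ne0,\ \ \mu(R_P\cap E_j)>\tfrac12\mu(R_P)\ge\mu(R_P\cap E_{j+1})\big\}.
\]
Discard those $j$ for which $\mathcal B_j$ is empty, and put $f_j:=f_{\mathcal B_j}$. We claim that
\begin{equation}\label{level}
 \|S(f_j)\|_s\lesssim2^j\mu(E_j)^{1/s}.
\end{equation}
Let $g\ge0$ have norm $1$ in $L^{(s/2)'}$, and note that $1<(s/2)'\le\infty$. For $P\in\mathcal B_j$, at least half of $R_P$ lies in $E_j'\setminus E_{j+1}$. Also, the average of $g$ over $R_P$ is at most $M_dg$ at every point of $R_P$. Hence
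\[
 \int S(f_j)^2g\,d\mu=\sum_{P\in\mathcal B_j}\frac{|c_P|^2}{\mu(R_P)}\int_{R_P}g\,d\mu
 \le2\int_{E_j'\setminus E_{j+1}}S(f)^2M_dg\,d\mu\lesssim4^j\mu(E_j)^{2/s},
\]
by H\"older's inequality and~\eqref{prime}. This proves~\eqref{level}.

\emph{Step 2: the decomposition.} By Lemma~\ref{lem:key},
\begin{equation}\label{series}
 f=\sum_{j}\sum_{n\ge0}D_nf_j.
\end{equation}
This series converges unconditionally in $L^q$. Indeed, the remainder after summing over a finite set $F$ of pairs $(j,n)$ is $\sum_nD_n\big(\sum_{j:(j,n)\notin F}f_j\big)$. By Theorem~\ref{thm:LP}, each inner sum has norm $\lesssim\|f\|_q$ and tends to zero as $F$ exhausts the pairs. The norms of the $D_n$ are summable, so the remainder tends to zero.

Put $\lambda_{j,n}:=2^{j-n}\mu(E_j)^{1/p}$, so that $\sum_{j,n}\lambda_{j,n}^p\lesssim\|f\|_{H^p}^p$. It remains to show that $D_nf_j/(C\lambda_{j,n})$ is an atom, for a fixed constant $C$.

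\emph{Step 3: the atoms.} Fix $j$ and $n$, take $\ell=(0,0)$, and let $\Omega$ be the interior of
\[
 \bigcup_{(I,J)\in\mathcal B_j}2A_1^2\delta_1^{-n}Q_I\times2A_2^2\delta_2^{-n}Q_J.
\]
By~\eqref{anc}, $\Omega$ contains $R_P^{(n)}$ for every $P\in\mathcal B_j$. Since $R_P\subset E_j'$, Lemma~\ref{lem:dilate} gives
\[
 \m=\mu(\widetilde\Omega)\lesssim L^n\mu(E_j),\qquad L:=\delta_1^{-\omega_1}\delta_2^{-\omega_2}.
\]
Assign to each $P\in\mathcal B_j$ one rectangle $R\in m(\Omega)$ whose sides are ancestors of, or equal to, those of $R_P^{(n)}$. This partitions $\mathcal B_j$ into sets $\mathcal B(R)$. Put
\[
 b:=D_nf_j,\qquad b_R:=D_nf_{\mathcal B(R)}.
\]
Then $b=\sum_Rb_R$, unconditionally in $L^q$.

Suppose $(I,J)\in\mathcal B(R)$, with $R=Q_1\times Q_2$. Then $y_I\in Q_1$ and $\delta_1^{-n}r_I\le\ell(Q_1)$, so $B(y_I,\delta_1^{-n}r_I)\subset2A_1Q_1$. The same holds for $J$. By Lemma~\ref{lem:key}(ii), $b_R$ is an $L^q$-limit of cancellative functions vanishing outside $R^*$, and so it has both properties. With Remark~\ref{rem:support}, this gives (A2) and the support condition in (A1).

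We have $\sum_RS(f_{\mathcal B(R)})^2=S(f_j)^2$. As $s\ge2$, it follows that $\sum_RS(f_{\mathcal B(R)})^s\le S(f_j)^s$. Choose $\gamma$ with $2^\gamma\ge2L^{1/p}$. Lemma~\ref{lem:key}(i), Theorem~\ref{thm:LP} and~\eqref{level} yield
\begin{align*}
 \|b\|_s+\Big(\sum_R\|b_R\|_s^s\Big)^{1/s}&\lesssim2^{-\gamma n}2^j\mu(E_j)^{1/s}\\
 &\le\lambda_{j,n}\big(L^n\mu(E_j)\big)^{1/s-1/p}\lesssim\lambda_{j,n}\m^{1/s-1/p}.
\end{align*}
Finally, $b$ vanishes outside $\widetilde\Omega$, and H\"older's inequality gives
\[
 \|b\|_q\le\m^{1/q-1/s}\|b\|_s,\qquad\mu(R^*)^{1/s-1/q}\|b_R\|_q\le\|b_R\|_s.
\]
The size conditions in (A1) and (A3) follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(b)}]
Let $A:=\max(A_1,A_2)$ and $\alpha:=\min_i\big(p\eta_i-(1-p)\omega_i\big)$. The hypothesis $p>p_0$ says exactly that $\alpha>0$.

\emph{Step 1: one rectangle.} Let $b\in L^q$ be cancellative and vanish outside a product $B_1\times B_2$ of balls with centers $z_1,z_2$. We claim that for $t\ge2A$,
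\begin{equation}\label{rect}
 \int_{(tB_1\times tB_2)^c}S(b)^p\,d\mu\lesssim t^{-\alpha}\mu(B_1\times B_2)^{1-p/q}\|b\|_q^p.
\end{equation}
By symmetry it is enough to integrate over $(tB_1)^c\times X_2$. Cancellation in the first variable gives
\[
 \langle b,\psi_I\otimes\psi_J\rangle=\int_{B_1}\big(\psi_I(y)-\psi_I(z_1)\big)\langle b(y,\cdot),\psi_J\rangle\,d\mu_1(y).
\]
Note that $v_I^{-1/2}\chi_{Q_I}\lesssim e_I$. For $x_1\notin2AB_1$, Minkowski's inequality in $\ell^2$ and~\eqref{ker}, with $\e=\eta_1$, therefore give
\begin{equation}\label{factor}
 S(b)(x_1,x_2)\lesssim\kappa_{B_1}(x_1)G(x_2),\qquad G:=\int_{B_1}S_2\big(b(y,\cdot)\big)\,d\mu_1(y).
\end{equation}
By Minkowski's inequality and Theorem~\ref{thm:LP} on $X_2$, we have $\|G\|_q\lesssim\mu_1(B_1)^{1-1/q}\|b\|_q$. Outside $2AB_2$, cancellation in the second variable and~\eqref{ker}, with $\e=\eta_2$, give
\[
 G\lesssim\kappa_{B_2}\|b\|_1\le\kappa_{B_2}\,\mu(B_1\times B_2)^{1-1/q}\|b\|_q.
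\]
Using H\"older's inequality on $2AB_2$ and~\eqref{tail} on its complement, we get
\[
 \int_{X_2}G^p\,d\mu_2\lesssim\mu_1(B_1)^{p-p/q}\mu_2(B_2)^{1-p/q}\|b\|_q^p.
\]
Now~\eqref{rect} follows from~\eqref{factor} and from~\eqref{tail} for $B_1$.

\emph{Step 2: summing over the rectangles.} Let $a$ be an atom. For $R\in m(\Omega)$, dilate both balls of $R^*$ by $t_R:=2A\,2^{\nu(R)}$, and let $Z$ be the union of the resulting products. By~\eqref{anc}, the product associated with $R$ lies in
\[
 8A^42^{\ell_1}Q_1^{(\nu(R))}\times8A^42^{\ell_2}Q_2^{(\nu(R))}.
\]
Since $R^{(\nu(R))}\subset\Omega''$, Lemma~\ref{lem:dilate} gives $\mu(Z)\lesssim2^{\ell_1\omega_1+\ell_2\omega_2}\mu(\Omega)\le\m$. By H\"older's inequality, Theorem~\ref{thm:LP} and (A1),
\[
 \int_ZS(a)^p\,d\mu\lesssim\m^{1-p/q}\|a\|_q^p\le1.
\]
Outside $Z$ we use $S(a)^p\le\sum_RS(a_R)^p$, then~\eqref{rect}, and then H\"older's inequality. With $\sigma:=\alpha s/(s-p)$, this gives
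\begin{align*}
 \int_{Z^c}S(a)^p\,d\mu&\lesssim\sum_R2^{-\alpha\nu(R)}\mu(R^*)^{1-p/q}\|a_R\|_q^p\\
 &\le\Big(\sum_R\mu(R^*)^{1-s/q}\|a_R\|_q^s\Big)^{p/s}\Big(\sum_R2^{-\sigma\nu(R)}\mu(R^*)\Big)^{1-p/s}.
\end{align*}
The first factor is at most $\m^{p/s-1}$, by (A3). The second is $\lesssim\m^{1-p/s}$, by Lemma~\ref{lem:journe}(b) and the bound $\mu(R^*)\lesssim2^{\ell_1\omega_1+\ell_2\omega_2}\mu(R)$. This completes the proof of the Main Theorem.
\end{proof}

\subsection{The size condition for $1<q<2$}\label{sec:small-q}

This subsection is not used above; it explains our one departure from~\cite{HLPW}. For $1<q<2$, condition (iii-b) of~\cite[Definition~5.2]{HLPW} lets the sum in (A2) run over both $m_1(\Omega)$ and $m_2(\Omega)$. In place of (A3) it requires
\begin{equation}\label{old}
 \Big(\sum_{R\in m_1(\Omega)}\Big(\frac{\ell(Q_2)}{\ell(\widehat Q_2)}\Big)^\sigma\|a_R\|_q^q\Big)^{1/q}\le C_{q,\sigma}\,\m^{1/q-1/p}\qquad\text{for all }\sigma>0,
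\end{equation}
together with the symmetric condition for $m_2(\Omega)$. Here $\widehat Q_2$ is the largest of the cubes $Q_2^{(k)}$, $k\ge0$, for which $\Omega$ contains more than half of $Q_1\times Q_2^{(k)}$. Let us call the functions so defined \emph{weak $(p,q)$-atoms}.

\begin{prop}\label{prop:small-q}
Let $p_0<p\le1<q<2$.
\begin{enumerate}
\item[(a)] Every $(p,q)$-atom is a weak $(p,q)$-atom. Hence Theorem~\ref{thm:main}{\rm(a)} holds for the atoms of~\cite{HLPW}.
\item[(b)] On $\mathbb R^2\times\mathbb R$ there are weak $(p,q)$-atoms of arbitrarily large $H^p$ norm. Hence the norm equivalence in the Main Theorem fails for weak atoms.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Set $a_R=0$ for $R\notin m(\Omega)$. By Lemma~\ref{lem:journe}(a), the rectangles $R\in m(\Omega)$ with $\widehat Q_2=Q_2^{(k-1)}$ satisfy $\sum\mu(R)\le2k\mu(\Omega)$. Writing $\beta_R:=\ell(Q_2)/\ell(\widehat Q_2)$, we deduce that $\sum_R\beta_R^\tau\mu(R^*)\lesssim_\tau\m$ for every $\tau>0$. By H\"older's inequality and (A3),
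\begin{align*}
 \sum_R\beta_R^\sigma\|a_R\|_q^q&\le\Big(\sum_R\mu(R^*)^{1-2/q}\|a_R\|_q^2\Big)^{q/2}\Big(\sum_R\beta_R^{2\sigma/(2-q)}\mu(R^*)\Big)^{1-q/2}\\
 &\lesssim_\sigma\m^{1-q/p}.
\end{align*}
The symmetric condition follows in the same way.

(b) Use the maximum-norm distance and Lebesgue measure on each factor $\mathbb R^d$. Take $\delta=1/1001$ and the reference points $\delta^k\mathbb Z^d$. The reference cubes are then the ordinary cubes of side $\delta^k$ centered at these points.

Let $h=\delta^n$ be small, and let $H=h^{-1}-1$, an even integer. Let $U$ be the union of a horizontal row of consecutive dyadic squares $I_1,\dots,I_H$ of side $h$. Let $u$ equal $1$ on the left half of $U$, $-1$ on the right half, and $0$ elsewhere. Then
\[
 u=\sum_{i=1}^{H-1}u_i,\qquad u_i:=\min(i,H-i)\,(\chi_{I_i}-\chi_{I_{i+1}}).
\]
Fix a dyadic interval $J_0$ of length $1$ and an integer $K\ge1$. Choose $g$ with $|g|=\chi_{J_0}$ and with integral zero on every dyadic interval of generation $K$. Define $a:=h^{-1/p}u\otimes g$. Splitting $g$ at each of the generations $1,\dots,K$ and averaging, we obtain
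\[
 a=\sum_{i=1}^{H-1}\sum_{k=1}^K\ \sum_{J\subset J_0,\ \ell(J)=\delta^k}a_{I_i\times J},\qquad a_{I_i\times J}:=K^{-1}h^{-1/p}\,u_i\otimes(g\chi_J).
\]

Let $\Omega$ be the open $h$-neighborhood of $U\times J_0$, and let $\ell=(0,0)$. Then $\m\sim h$ and $\|a\|_q\sim\m^{1/q-1/p}$. Each $R=I_i\times J$ belongs to $m_1(\Omega)$, because the parent of $I_i$ has side $1001h>3h$. Each $a_R$ is cancellative and vanishes outside $R^*$, and Remark~\ref{rem:support} applies. Moreover, for fixed $h$,
\[
 \sum_R\|a_R\|_q^q=K^{1-q}h^{-q/p}\sum_i\|u_i\|_q^q\longrightarrow0\qquad(K\to\infty).
\]
The weights in~\eqref{old} are at most $1$, so its left side tends to zero uniformly in $\sigma$. Thus $ca$ is a weak atom for all large $K$, with $c>0$ independent of $h$ and $K$.

On the other hand, $\|a\|_{H^p}^p=h^{-1}\|S_1(u)\|_p^p\,\|S_2(g)\|_p^p$. By~\cite{HHL}, the one-parameter wavelet Hardy spaces coincide with the atomic Hardy spaces of Coifman and Weiss, with equivalent norms. Here these are the classical spaces. So the two norms are comparable to the $L^p$ norms of the maximal functions $\sup_{t>0}|\phi_t*u|$ and $\sup_{t>0}|\phi_t*g|$, where $\phi$ is a standard nonnegative mollifier in the appropriate dimension.

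The second maximal function is at least $|g|$ almost everywhere, so $\|S_2(g)\|_p\gtrsim1$. Now consider a point at height $\tau\in(h,1/100)$ above the middle third of the left half of $U$. Taking $t=4\tau$ shows that the first maximal function is $\gtrsim h/\tau$ there. Consequently, uniformly in $K$,
\[
 \|a\|_{H^p}^p\gtrsim\frac1h\int_h^{1/100}\Big(\frac h\tau\Big)^p\,d\tau\ge\log\frac1{100h},
\]
which is unbounded as $h\to0$.
\end{proof}

\end{document}
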